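\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{conj}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\lk}{\operatorname{lk}}

\title[$\gamma$-vectors of subdivided cross polytopes]{$\gamma$-vectors of edge subdivisions of the cross polytope from one homogeneous polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aisbett and Volodin proved that if $\Theta$ arises from the boundary of the cross polytope by edge subdivisions, then its $\gamma$-vector is the $f$-vector of a flag complex $\Gamma$. We give a short proof. We place $\Theta$ and $\Gamma$ inside a single flag complex whose multivariate face polynomial becomes homogeneous after a shift of the variables. The theorem follows by evaluating this polynomial in two ways. The complex $\Gamma$ that we obtain is the one defined by Aisbett.
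\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the enumeration of faces in flag spheres. We give a simpler proof of the Aisbett--Volodin theorem, which settles a conjecture of Nevo and Petersen for edge subdivisions of the boundary of the cross polytope.

The \emph{$f$-polynomial} of a simplicial complex $\Theta$ is $f(\Theta)(t)=\sum_{F\in\Theta}t^{|F|}$, where the empty face is counted. If $\Theta$ has dimension $d-1$, its \emph{$h$-polynomial} is
\[
h(\Theta)(t)=(1-t)^d f(\Theta)\Big(\frac{t}{1-t}\Big).
\]
For a homology sphere, the \emph{$\gamma$-polynomial} $\gamma(\Theta)$ is the unique polynomial of degree at most $d/2$ such that
\begin{equation}\label{gamma}
h(\Theta)(t)=(1+t)^d\,\gamma(\Theta)\Big(\frac{t}{(1+t)^2}\Big).
\end{equation}
The coefficients of these polynomials form the $f$-, $h$- and $\gamma$-vectors.

Write $\Sigma_{d-1}$ for the boundary of the $d$-dimensional cross polytope, and $sd(\Sigma_{d-1})$ for the class of complexes that arise from it by repeated stellar subdivision of edges. These complexes are flag spheres. They are dual to the $2$-truncated cubes, among which are all flag nestohedra \cite{vol1}.

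Gal \cite{gal} conjectured that flag homology spheres have nonnegative $\gamma$-vectors, and Volodin \cite{vol1} confirmed this for $sd(\Sigma_{d-1})$. Nevo and Petersen asked for more.

\begin{conj}[{\cite[Problem 6.4]{np}}]
The $\gamma$-vector of every flag homology sphere is the $f$-vector of a flag complex.
\end{conj}

They verified this for several families, including Coxeter complexes and the duals of associahedra and cyclohedra. Aisbett \cite{ai1} extended it to the duals of all flag nestohedra. The following theorem was then found independently by Aisbett \cite{ai2} and Volodin \cite{vol2}, and later appeared in their joint paper \cite{av}.

\begin{thm}[Aisbett, Volodin]\label{main}
For each $\Theta\in sd(\Sigma_{d-1})$ there is a flag complex $\Gamma$ with $f(\Gamma)=\gamma(\Theta)$.
\end{thm}

By a theorem of Frohmader \cite{fr}, these $\gamma$-vectors therefore satisfy the Frankl--F\"uredi--Kalai inequalities \cite{ffk}.

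The proofs in \cite{ai2} and \cite{vol2} both attach a complex to every face of $\Theta$, and follow this whole family through each subdivision. Aisbett equips every link with its own subdivision sequence, and compares these sequences in four propositions, each treating five types of face. Volodin's argument is shorter. He proves an intersection formula for the family, again in five cases, and uses it to deduce flagness and to run the recursion for $\gamma$ on all faces at once.

The proof below follows just one complex. Whenever an edge is subdivided, we also add a cone over its link, and $\Gamma$ is the subcomplex induced on the cone points. The only invariant needed is that one polynomial is homogeneous, and this is checked by a one-line identity. There is no division of faces into types and no induction on dimension. We use no outside result, not even the Dehn--Sommerville relations or the recursion for $\gamma$.

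The idea of building $\Gamma$ with one new cone point for each subdivision is due to Aisbett and Volodin. Lemma \ref{count} is a multivariate form of the usual face count for an edge subdivision (see \cite{gal} and \cite[Lemma 2.3]{ai2}). Centring a one-variable $f$-polynomial at $-\frac12$ is also a known device, which Hetyei \cite{het} used to study repeated edge subdivisions. What is new, as far as we know, is the complex containing both $\Theta$ and $\Gamma$, and the homogeneity of its face polynomial.

Section 2 fixes notation and describes a single step of the construction. Section 3 defines $\Gamma$, and Section 4 proves Theorem \ref{main}. Section 5, which the proof does not need, identifies $\Gamma$ with the complex of \cite{ai2}.

\section{Definitions}

Simplicial complexes are finite and contain the empty face. A complex $\Delta$ is \emph{flag} if every set of pairwise adjacent vertices is a face. The \emph{restriction} of $\Delta$ to a set of vertices consists of the faces contained in that set. Restrictions of flag complexes are flag. The \emph{link} of a face $F$ is
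\[
\lk_\Delta(F)=\{G\in\Delta : G\cap F=\emptyset,\ G\cup F\in\Delta\}.
\]
The complex $\Sigma_{d-1}$ has vertices $\pm e_1,\dots,\pm e_d$, and its faces are the sets containing no pair $\{e_j,-e_j\}$. It is flag.

\begin{defn}\label{step}
Let $S=\{a,b\}$ be an edge of $\Delta$, and let $w,u$ be two new vertices. The \emph{marked subdivision} $\Delta'$ of $\Delta$ in $S$ consists of the faces of $\Delta$ that do not contain $S$, together with the sets
\[
G\cup T,\qquad G\in\lk_\Delta(S),\quad T\in\big\{\{w\},\ \{w,a\},\ \{w,b\},\ \{u\}\big\}.
\]
We call $u$ the \emph{marker}. Leaving out the choice $T=\{u\}$ gives the ordinary \emph{stellar subdivision} of $\Delta$ in $S$.
\end{defn}

\begin{lemma}\label{flag}
If $\Delta$ is flag, then so is $\Delta'$.
\end{lemma}

\begin{proof}
Let $C$ be a set of pairwise adjacent vertices of $\Delta'$. Put $T=C\cap\{a,b,w,u\}$ and $G=C\setminus T$. If $C$ contains neither $w$ nor $u$, then it is a face of $\Delta$ not containing $S$, so $C\in\Delta'$. Otherwise $T$ is one of the four sets in Definition \ref{step}, because $\{w,a\}$ and $\{w,b\}$ are the only edges of $\Delta'$ among $a,b,w,u$. Each vertex of $G$ is adjacent to $w$ or $u$, and so is adjacent in $\Delta$ to both $a$ and $b$. Since $\Delta$ is flag, $G\in\lk_\Delta(S)$, and again $C\in\Delta'$.
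\end{proof}

Take a variable $x_v$ for each vertex $v$, and define the \emph{face polynomial}
\[
P(\Delta)=\sum_{F\in\Delta}\ \prod_{v\in F}x_v .
\]
Write $\partial_v=\partial/\partial x_v$. Differentiating term by term gives
\begin{equation}\label{link}
P(\lk_\Delta(F))=\Big(\prod_{v\in F}\partial_v\Big)P(\Delta)\qquad\text{for } F\in\Delta .
\end{equation}

\begin{lemma}\label{count}
$P(\Delta')=P(\Delta)+\big(x_w(1+x_a+x_b)+x_u-x_ax_b\big)\,\partial_a\partial_bP(\Delta)$.
\end{lemma}

\begin{proof}
For each $G\in\lk_\Delta(S)$ we remove the face $G\cup\{a,b\}$ and add the four faces $G\cup T$. Now apply \eqref{link} with $F=S$.
\end{proof}

\section{Subdivision sequences}

Fix a \emph{subdivision sequence} $(\Theta^0,\dots,\Theta^k)$. This means that $\Theta^0=\Sigma_{d-1}$, and that $\Theta^i$ is the stellar subdivision of $\Theta^{i-1}$ in an edge $S_i$, with new vertex $w_i$.

We repeat the same sequence with markers. Let $\Delta^0=\Sigma_{d-1}$, and let $\Delta^i$ be the marked subdivision of $\Delta^{i-1}$ in $S_i$, with new vertex $w_i$ and marker $u_i$. Links are taken in $\Delta^{i-1}$, so they may contain earlier markers. Vertices other than markers are called \emph{ordinary}.

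By induction,
\begin{equation}\label{restrict}
\text{the restriction of $\Delta^i$ to its ordinary vertices is $\Theta^i$.}
\end{equation}
Indeed, suppose that this holds for $i-1$. Then $S_i$ is an edge of $\Delta^{i-1}$, so $\Delta^i$ is defined. Discarding the faces that contain a marker turns Definition \ref{step} into the definition of the stellar subdivision of $\Theta^{i-1}$ in $S_i$.

\begin{defn}\label{defgamma}
The complex $\Gamma=\Gamma(\Theta^0,\dots,\Theta^k)$ is the restriction of $\Delta^k$ to the markers $u_1,\dots,u_k$.
\end{defn}

By Lemma \ref{flag} the complex $\Delta^k$ is flag, and hence so is $\Gamma$.

\begin{example}
Take the sequence of \cite[Example 3.5]{ai2}, in which $d=4$, $S_1=\{e_1,e_2\}$, $S_2=\{e_3,e_4\}$ and $S_3=\{e_1,w_2\}$. The marker $u_1$ is adjacent to both ends of $S_2$, so it becomes adjacent to $w_2$ and $u_2$. In $\Delta^2$ the only marker adjacent to $e_1$ is $u_2$, and the only one adjacent to $w_2$ is $u_1$. So $u_3$ is adjacent to no marker. Thus $\Gamma$ consists of the edge $\{u_1,u_2\}$ and the isolated vertex $u_3$, and $f(\Gamma)=1+3t+t^2$.
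\end{example}

\section{The main theorem}

Theorem \ref{main} follows from the next statement.

\begin{thm}\label{precise}
Every subdivision sequence satisfies $f(\Gamma(\Theta^0,\dots,\Theta^k))=\gamma(\Theta^k)$.
\end{thm}

To prove it, shift the variables and assign degrees as follows:
\begin{align*}
z_v&=x_v+\tfrac12, & \deg z_v&=1, &&\text{for each ordinary vertex $v$},\\
z_u&=x_u-\tfrac14, & \deg z_u&=2, &&\text{for each marker $u$}.
\end{align*}

\begin{prop}\label{homog}
As a polynomial in the variables $z$, each $P(\Delta^i)$ is homogeneous of degree $d$.
\end{prop}

\begin{proof}
For $i=0$ we have
\[
P(\Delta^0)=\prod_{j=1}^d(1+x_{e_j}+x_{-e_j})=\prod_{j=1}^d(z_{e_j}+z_{-e_j}).
\]
For the inductive step apply Lemma \ref{count} to $\Delta^{i-1}$, with $\{a,b\}=S_i$, $w=w_i$ and $u=u_i$. Since $a$ and $b$ are ordinary and $\partial_v=\partial/\partial z_v$, the polynomial $\partial_a\partial_bP(\Delta^{i-1})$ is homogeneous of degree $d-2$. The factor in front of it is
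\begin{align*}
&(z_w-\tfrac12)(z_a+z_b)+(z_u+\tfrac14)-(z_a-\tfrac12)(z_b-\tfrac12)\\
&\qquad=z_w(z_a+z_b)+z_u-z_az_b,
\end{align*}
which is homogeneous of degree $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
In $P(\Delta^k)$ put $z_v=p$ for all ordinary vertices and $z_u=q$ for all markers, and call the result $Q(p,q)$. By Proposition \ref{homog},
\begin{equation}\label{scale}
Q(\lambda p,\lambda^2q)=\lambda^dQ(p,q).
\end{equation}
Setting $x_v=0$ in a face polynomial deletes the faces that contain $v$. So \eqref{restrict} and Definition \ref{defgamma} give
\[
f(\Theta^k)(x)=Q\big(x+\tfrac12,\,-\tfrac14\big),\qquad
f(\Gamma)(y)=Q\big(\tfrac12,\,y-\tfrac14\big).
\]
Using \eqref{scale} first with $\lambda=1-t$ and then with $\lambda=1+t$, we get
\begin{align*}
h(\Theta^k)(t)
&=(1-t)^d\,Q\Big(\frac{1+t}{2(1-t)},\,-\frac14\Big)
=Q\Big(\frac{1+t}{2},\,-\frac{(1-t)^2}{4}\Big)\\
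&=(1+t)^d\,Q\Big(\frac12,\,\frac{t}{(1+t)^2}-\frac14\Big)
=(1+t)^d\,f(\Gamma)\Big(\frac{t}{(1+t)^2}\Big).
\end{align*}
By \eqref{scale}, $Q$ has degree at most $d/2$ in $q$, so $f(\Gamma)$ has degree at most $d/2$. Comparing with \eqref{gamma} gives $f(\Gamma)=\gamma(\Theta^k)$.
\end{proof}

For instance, if $d=2$ and $k=1$, then $\Delta^1$ is a pentagon together with an isolated marker, and $Q=5p^2+q$. The two evaluations are $f(\Theta^1)=1+5x+5x^2$ and $f(\Gamma)=1+y$.

\section{The complex of Aisbett}

Theorem 4.1 of \cite{ai2} is stated for a particular complex, which we now recall. Write $S_j=\{a_j,b_j\}$. To each vertex $v$ of $\Theta^j$ Aisbett assigns a set $K^j(v)\subseteq\{w_1,\dots,w_j\}$, starting from $K^0(v)=\emptyset$. For the new vertex,
\[
K^j(w_j)=K^{j-1}(a_j)\cap K^{j-1}(b_j).
\]
For an old vertex $v$, the set $K^j(v)$ is $K^{j-1}(v)\cup\{w_j\}$ if $v$ lies in $\lk_{\Theta^{j-1}}(S_j)$, and is $K^{j-1}(v)$ otherwise. Her complex \cite[Definition 3.4]{ai2} is the flag complex on $w_1,\dots,w_k$ in which $w_i$ and $w_j$, for $i<j$, are adjacent exactly when $w_i\in K^j(w_j)$.

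\begin{prop}\label{same}
The map $u_i\mapsto w_i$ is an isomorphism from $\Gamma$ to Aisbett's complex.
\end{prop}

\begin{proof}
Consider the passage from $\Delta^{j-1}$ to $\Delta^j$. No edge between a marker and another old vertex is added or removed. An old ordinary vertex becomes adjacent to $u_j$ exactly when it lies in $\lk_{\Theta^{j-1}}(S_j)$. An earlier marker becomes adjacent to $w_j$, and likewise to $u_j$, exactly when it is adjacent to both $a_j$ and $b_j$. So by induction
\[
K^j(v)=\{w_i : u_i\text{ is adjacent to $v$ in }\Delta^j\}.
\]
It follows that for $i<j$ the markers $u_i$ and $u_j$ are adjacent exactly when $w_i\in K^j(w_j)$. The two flag complexes therefore have the same graph.
\end{proof}

Thus Theorem \ref{precise} is precisely \cite[Theorem 4.1]{ai2}. The information about links, which the earlier proofs carry through their inductions, can now be read off afterwards.

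\begin{corol}
Let $F\in\Theta^k$, and let $\Gamma_F$ be the restriction of $\Gamma$ to the markers that are adjacent in $\Delta^k$ to every vertex of $F$. Then $\gamma(\lk_{\Theta^k}(F))=f(\Gamma_F)$.
\end{corol}

\begin{proof}
By \eqref{link} and Proposition \ref{homog}, the face polynomial of $\lk_{\Delta^k}(F)$ is homogeneous of degree $d-|F|$. The restriction of this link to the ordinary vertices is $\lk_{\Theta^k}(F)$, which has dimension $d-|F|-1$. Its restriction to the markers is $\Gamma_F$, because $\Delta^k$ is flag. The proof of Theorem \ref{precise} now applies with $d-|F|$ in place of $d$.
\end{proof}

\end{document}
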